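\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rhobar}{{\overline{\rho}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fP}{\mathfrak P}
\newcommand{\cF}{\mathcal F}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}

\begin{document}

\title{On Fermat-type equations of signature $(2\ell,2m,r)$}
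\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for a set of primes $r$ of density $7/8$, the equation
$$
x^{2\ell}+y^{2m}=z^r
$$
has no non-trivial primitive solutions once the primes $\ell$ and $m$ are large in terms of~$r$. For a set of primes $r$ of density one, we prove the same for solutions with $r\nmid xy$. The Frobenius traces modulo~$4$ of several Frey curves produce a unit of $\Q(\zeta_r)^+$ whose signs are tightly constrained. For almost all $r$, Hilbert reciprocity and the product formula force this unit to be~$1$, and the traces at the primes above~$3$ rule this out.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{eq:main}
x^{2\ell}+y^{2m}=z^r,
\end{equation}
in which $r$ is an odd prime and the exponents $\ell,m$ vary independently. An integer solution is \emph{primitive} if $\gcd(x,y)=1$, and \emph{non-trivial} if $xyz\neq0$. Exactly one of $x,y$ is odd in a primitive solution, and by symmetry we always take it to be~$x$. Darmon and Granville~\cite{DG} proved that $X^p+Y^q=Z^r$ has finitely many primitive solutions for each fixed signature with $1/p+1/q+1/r<1$. For $\ell,m\geq2$, the Beal conjecture predicts that~\eqref{eq:main} has no non-trivial primitive solutions at all.

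Anni and Siksek~\cite{AS} attached Frey curves over $\Q(\zeta_r)^+$ to~\eqref{eq:main}. They solved it for $r\leq13$ and primes $\ell,m\geq5$, with $\ell,m\neq7$ when $r=13$. Michaud-Jacobs~\cite{MJ} treated $r=17$. These proofs compute spaces of Hilbert newforms, whose dimensions grow very quickly with~$r$. For general~$r$, Anni and Siksek exclude large $\ell,m$ under the hypothesis that there are no elliptic curves with full $2$-torsion of certain conductors. We know of no earlier result covering infinitely many primes~$r$. We prove the following.

\begin{theorem}\label{thm:main}
There is a set of primes $r\geq11$ of natural density $7/8$, containing all such primes with $r\equiv5,23\pmod{24}$, with the following property. For each $r$ in the set there is a constant $B_r$ such that~\eqref{eq:main} has no non-trivial primitive solutions with primes $\ell,m>B_r$.
\end{theorem}

\begin{corollary}\label{cor:finite}
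For each such $r$, only finitely many triples $(x^{2\ell},y^{2m},z^r)$ arise from non-trivial primitive solutions of~\eqref{eq:main} as $\ell$ and $m$ run over all integers $\geq2$.
\end{corollary}

The set has an elementary description. We call a prime $r$ \emph{exceptional} if there is an even integer $M$ with $2\leq M\leq(r-1)/2$ such that
\begin{equation}\label{eq:exceptional}
\Sigma(c):=\sum_{\substack{0<k<2M\\ k\text{ odd}}}\left\lfloor\frac{ck}{r}\right\rfloor
\quad\text{is even for all } c=1,\ldots,r-1.
\end{equation}

\begin{theorem}\label{thm:precise}
For every prime $r\geq11$ there is a constant $B_r$ such that any non-trivial primitive solution of~\eqref{eq:main}, with $x$ odd and primes $\ell,m>B_r$, satisfies one of the following:
\begin{enumerate}
\item $r\mid x$ and $r\equiv1,31,49,79\pmod{120}$;
\item $r\nmid x$, the prime $r$ is exceptional, and $r\not\equiv5,23\pmod{24}$.
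\end{enumerate}
Moreover, the exceptional primes have density zero among the primes.
\end{theorem}

This covers every prime $11\leq r<113$ other than $31$ and~$79$; see Remark~\ref{rem:small}. We do not reach all primes. Case~(i) remains open, and we do not know whether any exceptional prime exists.

Here is an outline of the argument. We write $x^\ell+iy^m=(a+bi)^r$ and obtain Frey curves $F_{a,b}$ for the exponent~$\ell$ and $F_{b,a}$ for the exponent~$m$. Each has the same traces at small primes as an elliptic curve with good reduction outside~$2r$. Reading these traces modulo~$4$ gives an element $e\in\Q(\zeta_r)^+$ that records the quadratic characters of the factors of $x^\ell$, respectively of~$y^m$. When $r\mid x$, we compare the two elements at $3$ and~$5$.

When $r\nmid x$, the element attached to $F_{a,b}$ is a unit, all of whose conjugates are at most~$1$. A second family of Frey curves shows that its negative conjugates are indexed by an interval. By Hilbert reciprocity this interval is empty unless $r$ is exceptional. Then $e=1$, the traces at~$3$ give $3\mid b$, and level lowering for $F_{b,a}$ contradicts the Ramanujan bound.

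Two devices are taken from Freitas's work on signature $(r,r,p)$~\cite{Freitas}. One is to compare traces on the non-trivial coset of a quadratic character ramified above~$r$. The other is to locate the solution modulo~$3$ by a Hasse invariant and then change Frey curve. Bennett and Siksek~\cite{BS} extracted quadratic characters from the $2$-part of the number of points on a Frey curve, and Chen and Siksek~\cite{CS} combined quadratic reciprocity with the modular method. The use of reciprocity to restrict signs of units is classical; see~\cite{AF}.

From now on $r\geq11$ is prime, $h=(r-1)/2$, $r^*=(-1)^hr$, $\zeta=\exp(2\pi i/r)$ and $K=\Q(\zeta)^+\subset\mathbb R$. We write $\fr$ for the prime of $K$ above~$r$, and $\Norm$ for the norm from $K$ to~$\Q$. For an odd prime $\fq$ of~$K$, the quadratic character of $\F_\fq$ is denoted by~$\chi_\fq$.

\section{The Frey curves}

For $1\leq j\leq h$ put $\omega_j=\zeta^j+\zeta^{-j}$, let $\sigma_j\in\Gal(K/\Q)$ send $\omega_1$ to~$\omega_j$, and set
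\[
T_j=\frac{2-\omega_j}{2+\omega_j}=\tan^2\frac{\pi j}{r},\qquad T=T_1,\qquad u_j=T_j/T.
\]
The elements $2+\omega_j$ are units, while $2-\omega_j$ and $\omega_i-\omega_j$ for $i\neq j$ generate~$\fr$. Hence $T_j$ is a totally positive generator of~$\fr$. From $1+T_j=4/(2+\omega_j)$ we get
\begin{equation}\label{eq:T}
T_j\equiv-1\pmod 4,\qquad (T_j-T_i)=4\fr\quad\text{for } i\neq j.
\end{equation}
Since $-T_j$ is the square of the purely imaginary number $(\zeta^j-1)/(\zeta^j+1)$, we have $K(\sqrt{-T_j})=\Q(\zeta)$. In particular, $u_j$ is the square of a unit of~$K$. Comparing roots gives
\begin{equation}\label{eq:R}
R(a,b):=\operatorname{Re}\,(a+bi)^r=a\prod_{j=1}^hg_j(a,b),\qquad g_j(a,b)=a^2-T_jb^2,
\end{equation}
and the coefficient of $ab^{r-1}$ shows that $\Norm(-T)=r^*$.

Let $p>r$ be prime. A \emph{$p$-pair} is a pair $(a,b)$ of non-zero coprime integers of opposite parity such that $R(a,b)$ is a $p$-th power.

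Take a non-trivial primitive solution of~\eqref{eq:main} with primes $\ell,m>r$. Factoring in $\Z[i]$ gives $x^\ell+iy^m=(a+bi)^r$, so that $x^\ell=R(a,b)$ and $y^m=\pm R(b,a)$. Therefore
\begin{equation}\label{eq:pairs}
(a,b)\text{ is an $\ell$-pair},\qquad (b,a)\text{ is an $m$-pair},\qquad a\text{ is odd}.
\end{equation}
Also $R(a,b)\equiv a\pmod r$, so $r\mid x$ if and only if $r\mid a$.

\begin{lemma}\label{lem:valuations}
Let $(a,b)$ be a $p$-pair, and write $g_j=g_j(a,b)$.
\begin{enumerate}
\item A prime $\fq\nmid2r$ divides at most one of $a,g_1,\ldots,g_h$, and does so to a power divisible by~$p$.
\item The $g_j$ are prime to~$2$, and $p\mid v_2(a)$.
\item If $r\nmid a$ then $\fr\nmid g_j$. If $r\mid a$ then $v_\fr(g_j)=1$ and $v_r(a)\equiv-1\pmod p$.
\end{enumerate}
\end{lemma}
\begin{proof}
By~\eqref{eq:T}, a prime $\fq\nmid2r$ dividing two of the factors divides both $a$ and~$b$. We have $g_j\equiv a^2+b^2\equiv1\pmod2$, and the valuations of $g_j$ at $\fr$ follow from $v_\fr(T_j)=1$. Now take valuations in~\eqref{eq:R}.
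\end{proof}

For $A,B,C$ with $A+B=C^2$ and $AB\neq0$, consider the curve
\[
E(A,B,C):\ Y^2=X(X^2+2CX+A),\qquad \eps:=-A/B.
\]
Its invariants are
\begin{equation}\label{eq:invariants}
c_4=16(A+4B),\qquad\Delta=64A^2B,\qquad j=64(4-\eps)^3/\eps^2.
\end{equation}
Its $2$-division field is generated by~$\sqrt B$, and it is $2$-isogenous to $E(4B,4A,-2C)$.

\begin{lemma}\label{lem:finite-field}
Let $E=E(A,B,C)$ be defined over a finite field $k$ of odd characteristic.
\begin{enumerate}
\item The number $\#E(k)$ is even. It is $2$ modulo~$4$ if and only if $A$ and $B$ are both non-squares.
\item In characteristic~$3$, the trace of Frobenius is divisible by~$3$ if and only if $C=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $B$ or $A$ is a square, then $E$ or its $2$-isogenous curve has full $2$-torsion over~$k$. Otherwise $(0,0)$ is the only point of order~$2$. It is not in $2E(k)$, because the descent homomorphism $E(k)\to k^\times/k^{\times2}$ sends it to~$A$. For~(ii), the Hasse invariant is the coefficient $2C$ of~$X^2$.
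\end{proof}

Let $(a,b)$ be a $p$-pair. For $1\leq i<j\leq h$ put $d_{ij}=u_j-u_i$. This is $4$ times a unit, and $u_jg_i-u_ig_j=d_{ij}a^2$. Our Frey curves are
\[
F_{a,b}=E(-Tg_1,\;Ta^2,\;Tb)\qquad\text{and}\qquad
E^{ij}_{a,b}=E(d_{ij}u_jg_i,\;-d_{ij}u_ig_j,\;d_{ij}a).
\]
By Lemma~\ref{lem:valuations} and~\eqref{eq:invariants}, these models are minimal and semistable at every $\fq\nmid2r$, with $p\mid v_\fq(\Delta)$. If $r\nmid a$, then $E^{ij}_{a,b}$ has good reduction at~$\fr$.

We next describe the behaviour at a prime $\fP\mid2$ of~$K$. Let $U$ be the completion of the maximal unramified extension of~$K_\fP$, with valuation $v$ normalized by $v(2)=1$. Let $\xi\in U$ be a primitive cube root of unity. For an elliptic curve $E/K$, let $L(E)$ be the extension of $U$ generated by the $X$-coordinates of the points of order~$3$. Put
\[
L_0=U\bigl(\sqrt{\xi-1},\sqrt{\xi^2-1}\bigr).
\]

\begin{lemma}\label{lem:two-adic}
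Let $E=E(A,B,C)$ be defined over $K$ with $B\in TK^{\times2}$, so that $\eps=1-Tw^2$ for some $w\in K$.
\begin{enumerate}
\item If $v(j)<0$, then $\eps\in-TK_\fP^{\times2}$.
\item We have $[L_0:U]=4$, and $L(E)=L_0$ if and only if $v(w)\geq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $v(w)\geq0$, then $\eps\equiv1+w^2\pmod4$ has valuation $0$ or~$1$, and $j$ is integral. If $v(w)<0$, then $v(\eps)=2v(w)$ and $v(j)=6+2v(w)$. So $v(j)<0$ forces $v(w)\leq-4$, and~(i) follows from
\begin{equation}\label{eq:large-w}
\eps=-Tw^2\bigl(1-1/(Tw^2)\bigr).
\end{equation}

For~(ii), note that a unit of $U$ congruent to $1$ modulo~$4$ is a square. This applies to~$-T$, so $-B$ and $\eps-1$ are squares in~$U$. Solving the $3$-division quartic by its resolvent cubic shows that $L(E)$ is generated by the square roots of the three values of $c_4-12\Delta^{1/3}$. These values are
\[
16B(4-s^3-3s^2)=16B(1-s)(s+2)^2,\qquad s^3=\eps.
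\]
Since $v(\eps)\leq1$ we have $s\neq-2$. Hence
\[
L(E)=U\bigl(\sqrt{s-1}\ :\ s^3=\eps\bigr).
\]

Let $\varphi$ be the Frobenius automorphism of~$U$. For a unit $t$ define
\[
\delta(t)=\tfrac12\bigl(t^2/\varphi(t)-1\bigr)\bmod2\ \in\overline{\F}_2.
\]
This is a homomorphism to the additive group, so it kills squares. We have $\delta(\xi-1)=\xi$ and $\delta(\xi^2-1)=\xi^2$. Thus $[L_0:U]=4$, and every unit with a square root in $L_0$ has $\delta(t)\in\F_4$.

Suppose that $v(w)\geq1$. The three values of $s$ are then $1,\xi,\xi^2$ modulo~$4$. The product of the three elements $s-1$ is the square $\eps-1$, so $L(E)=L_0$.

Conversely, suppose that $L(E)=L_0$. As this field has degree prime to~$3$, we have $s\in U$ and $3\mid v(\eps)$. If $v(w)<0$, then $v(s)\leq-2$, and $s=\eps/s^2$ is a square by~\eqref{eq:large-w}. Each $s-1=s(1-1/s)$ is then a square, so $L(E)=U$, which is false.

It remains to exclude $v(w)=0$. In that case $\eps$ and $\eps-1$ are units, and so are all the $s$ and $s-1$. If $t$ and $t-1$ are units and $\varphi(t)=t^2+2d_t$, then
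\[
\delta(t-1)=\frac{1+t+d_t}{(1+t)^2}.
\]
Now $d_\eps\equiv s^4d_s\pmod2$ and $\delta(\eps-1)=0$, so $d_s\equiv(1+s^3)/s^4$. Writing $u$ for the reduction of $1/s$, we obtain
\[
\delta(s-1)=\frac{s^5+s^4+s^3+1}{s^4(s^2+1)}=u+u^2+u^4.
\]
The same formula holds for $\xi^{-k}s$, with $\xi^ku$ in place of~$u$. Therefore
\[
u^2=\sum_{k=0}^2\xi^k\,\delta(\xi^{-k}s-1)\in\F_4.
\]
This gives $\eps=s^3\equiv1\pmod2$, a contradiction.
\end{proof}

We recall some facts about the action of inertia at a prime not dividing~$p$, where $p\geq5$.

If $E$ has potentially multiplicative reduction, the action on $E[p]$ is reducible and its image has order dividing~$2p$. That order is divisible by $p$ exactly when $p\nmid v(j)$.

If $E$ has potentially good reduction, the image has order dividing~$24$. Moreover, the kernel of the action on $E[n]$ is the same for all $n\geq3$ prime to the residue characteristic~\cite{ST}. The only involution in $\operatorname{SL}_2(\F_3)$ or $\operatorname{SL}_2(\F_p)$ is~$-1$. So, at~$\fP$, the field $L(E)$ is the one cut out by the projective action on~$E[p]$.

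\begin{lemma}\label{lem:inertia}
Let $(a,b)$ be a $p$-pair and $F=F_{a,b}$.
\begin{enumerate}
\item If $a$ is odd, then at each $\fP\mid2$ the curve $F$ has potentially good reduction and $L(F)=L_0$. In particular, inertia acts absolutely irreducibly on~$F[p]$.
\item If $a$ is even, the image of inertia on $F[p]$ at each $\fP\mid2$ has order divisible by~$p$.
\item The image of inertia at $\fr$ has order $4$ if $r\nmid a$, and order divisible by $p$ if $r\mid a$.
\end{enumerate}
\end{lemma}
\begin{proof}
Here $\eps=g_1/a^2=1-T(b/a)^2$. Part~(i) follows from Lemma~\ref{lem:two-adic}, as the projective image is a Klein four-group. In~(ii), $v_\fP(j)=6-2v_2(a)$ is negative and prime to~$p$. If $r\nmid a$, then $v_\fr(j)\geq0$ and $v_\fr(\Delta)=3$, so the image has order~$4$. If $r\mid a$, then $v_\fr(j)=1-2hv_r(a)$ is negative and congruent to $r$ modulo~$p$.
\end{proof}

\section{Forcing equality of quadratic characters}

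\begin{proposition}\label{prop:traces}
There is a finite set $\cF$ of Hilbert newforms over~$K$, of parallel weight~$2$, with rational eigenvalues and levels supported on~$2r$, for which the following holds. Let $S$ be a finite set of primes of $K$ not dividing~$2r$, and let $p$ be large in terms of $r$ and~$S$. If $E$ is one of the Frey curves of a $p$-pair, then there is $f\in\cF$ such that:
\begin{enumerate}
\item $\rhobar_{E,p}\simeq\rhobar_{f,p}$;
\item $E$ has good reduction at every $\fq\in S$, and $a_\fq(E)=a_\fq(f)$;
\item the level of $f$ is prime to $\fr$ if $E$ has good reduction at~$\fr$.
\end{enumerate}
\end{proposition}
\begin{proof}
Every elliptic curve over a real abelian field unramified at $3$, $5$ and $7$ is modular~\cite{Yoshikawa}. For $p$ large in terms of~$K$, the mod~$p$ representation of any curve over $K$ that is semistable above $p$ is irreducible~\cite[Theorem~6]{FS}.

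Level lowering, due to Fujiwara, Jarvis and Rajaei, removes the multiplicative primes with $p\mid v_\fq(\Delta)$; see~\cite[Theorem~7]{FS}. It gives a newform $f$ and a prime $\lambda\mid p$ of its coefficient field with $\rhobar_{E,p}\simeq\rhobar_{f,\lambda}$. The level of $f$ divides the conductor of $E$ and is supported on~$2r$. Conductor exponents are bounded, so $f$ lies in a finite set depending only on~$r$.

For $\fq\nmid2rp$, the eigenvalue $a_\fq(f)$ is congruent modulo $\lambda$ to $a_\fq(E)$ if $E$ has good reduction at~$\fq$, and to $\pm(\Norm\fq+1)$ otherwise. If $f$ has an irrational eigenvalue, this bounds~$p$. So we may keep only the rational forms.

For these, $|a_\fq(f)|\leq2\sqrt{\Norm\fq}$ by~\cite{Blasius}. If $p>2(\Norm\fq+1)$, the second congruence is impossible and the first is an equality.
\end{proof}

We now choose~$S$. For $f\in\cF$, with $2$-adic representation $\rho_{f,2}$, define
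\[
D_f:G_K\to\Z/4\Z,\qquad D_f(\gamma)=\det(1-\rho_{f,2}(\gamma))\bmod4.
\]
Fix a finite Galois extension $\Omega/K$, unramified at the finite primes not dividing~$2r$, through which all the $D_f$ factor. We take it large enough to contain every quadratic extension of $K$ unramified at those primes.

Let $S$ be a finite $\Gal(K/\Q)$-stable set of primes not dividing~$2r$. We require that it contain the primes above $3$ and~$5$, and that its Frobenius elements meet every conjugacy class of $\Gal(\Omega/K)$. In the situation of Proposition~\ref{prop:traces},
\begin{equation}\label{eq:D}
D_f(\Frob_\fq)\equiv\#E(\F_\fq)\pmod4\qquad\text{for all }\fq\in S.
\end{equation}
Put $S^-=\{\fq\in S:\chi_\fq(T)=-1\}$. This set is also Galois stable, because the $u_j$ are squares. For $t\in K^\times$, let $\psi_t:G_K\to\{\pm1\}$ be the character of $K(\sqrt t)/K$.

\begin{proposition}\label{prop:e}
There is a constant $B_r>r$ such that the following holds for every prime $p>B_r$ and every $p$-pair $(a,b)$. The integer $a$ is prime to~$15$, and there is $e\in K^\times$, a unit outside~$2r$, such that
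\begin{equation}\label{eq:characters}
\chi_\fq(g_j(a,b))=\chi_\fq(\sigma_je)\qquad\text{for all }\fq\in S^-\text{ and }1\leq j\leq h.
\end{equation}
Moreover:
\begin{enumerate}
\item if $a$ is odd and $r\nmid a$, then $e$ is a unit, $e\equiv1\pmod4$, and $e=1-Tw^2$ with $w\in K$; if in addition $e=1$, then $3\mid b$;
\item if $a$ is odd and $r\mid a$, then $\Norm e\in r^*\Q^{\times2}$;
\item if $a$ is even and $r\nmid a$, then $\Norm e\in\Q^{\times2}$ and $r\equiv\pm1\pmod8$.
\end{enumerate}
\end{proposition}
\begin{proof}
We take $B_r$ large enough for Proposition~\ref{prop:traces}, and apply that proposition to $F=F_{a,b}$. Good reduction above $3$ and $5$ shows that $a$ is prime to~$15$.

We first attach an elliptic curve to~$f$. Suppose that $f$ is principal series at some $\fP\mid2$. By local--global compatibility, inertia then acts through a finite abelian group of order independent of~$p$. For large $p$ this contradicts Lemma~\ref{lem:inertia}. So $f$ is discrete series at~$\fP$.

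A rational newform of parallel weight~$2$ that is discrete series at some finite place has the same $L$-function and conductor as an elliptic curve over~$K$; see~\cite[Theorem~8]{FS}. Call this curve~$E_0$. It has good reduction outside~$2r$, and $E_0[p]\simeq F[p]$.

By~\eqref{eq:D} and Lemma~\ref{lem:finite-field}, all values of $D_f$ are even. The image of $G_K$ on $E_0[2]$ therefore has no element of order~$3$, and $E_0$ has a rational point of order~$2$. Write $E_0=E(A_0,B_0,C_0)$. The fields $K(\sqrt{A_0})$ and $K(\sqrt{B_0})$ are $2$-division fields of curves with good reduction outside~$2r$, so they lie in~$\Omega$.

At $\fq\in S$, Lemma~\ref{lem:finite-field} applied to both curves gives
\begin{equation}\label{eq:iff}
\psi_{A_0}(\Frob_\fq)=\psi_{B_0}(\Frob_\fq)=-1
\quad\Longleftrightarrow\quad
\chi_\fq(-Tg_1)=\chi_\fq(T)=-1.
\end{equation}
Hence $\ker\psi_T\subset\ker\psi_{A_0}\cup\ker\psi_{B_0}$. A group is not the union of two proper subgroups, so one of $\psi_{A_0},\psi_{B_0}$ is $1$ or~$\psi_T$. After a $2$-isogeny we may assume that it is~$\psi_{B_0}$.

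Suppose that $B_0$ is a square. Then $E_0$ has full $2$-torsion, so a quadratic twist of it is semistable at~$\fr$. The image of inertia at $\fr$ thus has order dividing~$2p$, and Lemma~\ref{lem:inertia} gives $r\mid a$. By~\eqref{eq:iff} we have $\chi_\fq(g_1)=\chi_\fq(-T)$ on~$S^-$. In this case we take $e=-T$, which has norm~$r^*$, as~(ii) requires.

Otherwise $B_0\in TK^{\times2}$, and we take $e=-A_0/B_0=1-Tw^2$. By~\eqref{eq:invariants}, at an odd prime the element $e$ is a unit if and only if $j(E_0)$ is integral. So $e$ is a unit outside~$2r$, and~\eqref{eq:iff} gives $\chi_\fq(g_1)=\chi_\fq(e)$ on~$S^-$.

In both cases~\eqref{eq:characters} follows by conjugation, since $S^-$ is Galois stable. It remains to prove (i)--(iii) in the second case. We transfer Lemma~\ref{lem:inertia} to $E_0$ through the isomorphism $E_0[p]\simeq F[p]$.

If $r\nmid a$, then $E_0$ has potentially good reduction at~$\fr$, so $v_\fr(e)=0$. If $r\mid a$, the reduction is potentially multiplicative, so $v_\fr(e)\neq0$. As $v_\fr(Tw^2)$ is odd, $v_\fr(e)$ is then odd.

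If $a$ is odd, then at every $\fP\mid2$ the curve $E_0$ has potentially good reduction and $L(E_0)=L_0$. Lemma~\ref{lem:two-adic} gives $e\equiv1\pmod4$. When $r\mid a$, the norm of $e$ is $\pm r^k$ with $k$ odd, and it is $1$ modulo~$4$. This proves~(ii).

When $a$ is odd and $r\nmid a$, the element $e$ is a unit. If $e=1$, then $j(E_0)=1728$, so $E_0$ is supersingular at each $\fq\mid3$. Hence $3\mid a_\fq(F)$, and Lemma~\ref{lem:finite-field}(ii) gives $3\mid b$. This proves~(i).

Finally, let $a$ be even and $r\nmid a$. Then $E_0$ has potentially multiplicative reduction at every $\fP\mid2$, so $e\in-TK_\fP^{\times2}$ by Lemma~\ref{lem:two-adic}. Thus $\Norm e=\pm4^k$ for some $k\in\Z$, and $\Norm e\in r^*\Q_2^{\times2}$. Since $r^*\equiv1\pmod4$, the sign is $+$ and $r^*\equiv1\pmod8$.
\end{proof}

\section{Comparing characters at $3$ and $5$}

In this section and the next, we fix a non-trivial primitive solution of~\eqref{eq:main} with primes $\ell,m>B_r$, and take $a,b$ as in~\eqref{eq:pairs}. Let $e$ and $e'$ be the elements that Proposition~\ref{prop:e} attaches to $(a,b)$ and $(b,a)$. Applying the proposition to both pairs also gives
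\begin{equation}\label{eq:15}
\gcd(ab,15)=1.
\end{equation}

\begin{lemma}\label{lem:three-five}
\leavevmode
\begin{enumerate}
\item If $r\equiv2\pmod3$, then $\leg{\Norm e}{3}=\leg{\Norm e'}{3}=\leg{-2}{r}$.
\item If $r\equiv\pm2\pmod5$, then $\leg{\Norm e}{5}=\leg{\Norm e'}{5}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $q=3$ in~(i) and $q=5$ in~(ii). We first check that every $\fq\mid q$ lies in~$S^-$. Let $n$ be the order of $q$ modulo~$r$, and recall that $K(\sqrt{-T})=\Q(\zeta)$. If $n$ is odd, then $\Norm\fq=q^n$ and $\chi_\fq(-T)=1$. If $n$ is even, then $\Norm\fq=q^{n/2}$ and $\chi_\fq(-T)=-1$.

In~(ii), $5$ is a non-residue modulo~$r$, so $n$ is even, while $\chi_\fq(-1)=1$. In~(i) with $r\equiv1\pmod4$, the number $3$ is a non-residue, so $4\mid n$ and $\chi_\fq(-1)=1$. In~(i) with $r\equiv3\pmod4$, it is a residue, so $n$ is odd and $\chi_\fq(-1)=-1$. In every case $\chi_\fq(T)=-1$.

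Multiplying~\eqref{eq:characters} over $\fq\mid q$ now yields
\[
\leg{\Norm e}{q}=\leg{\Norm g_1(a,b)}{q},\qquad
\leg{\Norm e'}{q}=\leg{\Norm g_1(b,a)}{q}.
\]
By~\eqref{eq:15} we have $a^2\equiv b^2\equiv1\pmod3$. So both norms on the right are congruent modulo $3$ to $R(1,1)=\leg{2}{r}2^h$, which gives~(i). Modulo~$5$ we have $a^2\equiv\pm b^2$, hence $g_1(b,a)\equiv\pm g_1(a,b)$. Since $-1$ is a square modulo~$5$, this gives~(ii).
\end{proof}

\begin{proposition}\label{prop:congruences}
If $r\mid x$, then $r\equiv1,31,49,79\pmod{120}$. If $r\nmid x$, then $r\not\equiv5,23\pmod{24}$.
\end{proposition}
\begin{proof}
Suppose that $r\mid x$, so that $r\mid a$ and $r\nmid b$. By Proposition~\ref{prop:e},
\[
\Norm e\in r^*\Q^{\times2},\qquad\Norm e'\in\Q^{\times2},\qquad r\equiv\pm1\pmod8.
\]
Lemma~\ref{lem:three-five}(ii) then excludes $r\equiv\pm2\pmod5$. If $r\equiv2\pmod3$, part~(i) of the lemma gives $\leg{r^*}{3}=\leg{-2}{r}=1$. The second equality forces $r\equiv1\pmod8$, and the first then forces $r\equiv1\pmod3$, a contradiction. So $r$ is $\pm1$ modulo~$8$, $\pm1$ modulo~$5$ and $1$ modulo~$3$, as claimed.

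Suppose that $r\nmid x$. Then $e$ is a unit congruent to $1$ modulo~$4$, so $\Norm e=1$. If $r\equiv5,23\pmod{24}$, then $r\equiv2\pmod3$ and $\leg{-2}{r}=-1$, contrary to Lemma~\ref{lem:three-five}(i).
\end{proof}

\section{Signs at the real places}

We keep the notation of the previous section and assume that $r\nmid x$. Put $e_j=\sigma_je$, viewed as a real number.

\begin{lemma}\label{lem:monotone}
If $1\leq i<j\leq h$ and $e_i<0$, then $e_j<0$.
\end{lemma}
\begin{proof}
Put $d=d_{ij}$. It is positive, because $\tan^2(\pi j/r)$ increases with~$j$. Let $f$ be the newform that Proposition~\ref{prop:traces} attaches to $E^{ij}_{a,b}$. Its level is prime to~$\fr$.

For $\fq\in S^-$, Lemma~\ref{lem:finite-field} and~\eqref{eq:characters} show that $\#E^{ij}_{a,b}(\F_\fq)\equiv2\pmod4$ if and only if $\chi_\fq(de_i)=\chi_\fq(-de_j)=-1$. By~\eqref{eq:D} and the choice of~$S$, every $\gamma\in G_K$ with $\psi_T(\gamma)=-1$ therefore satisfies
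\begin{equation}\label{eq:coset}
D_f(\gamma)=2\quad\Longleftrightarrow\quad\psi_{de_i}(\gamma)=\psi_{-de_j}(\gamma)=-1.
\end{equation}

The character $\psi_T$ is ramified at~$\fr$, whereas $\rho_{f,2}$, $\psi_{de_i}$ and $\psi_{-de_j}$ are not. Multiplying $\gamma$ by a suitable element of inertia at $\fr$ thus changes the sign of $\psi_T(\gamma)$ and affects neither side of~\eqref{eq:coset}. So~\eqref{eq:coset} holds for all $\gamma\in G_K$.

Take $\gamma$ to be complex conjugation for the embedding $K\subset\mathbb R$. The eigenvalues of $\rho_{f,2}(\gamma)$ are $1$ and~$-1$, so $D_f(\gamma)=0$. Hence $de_i$ and $-de_j$ are not both negative.
\end{proof}

\begin{proposition}\label{prop:first-case}
If $r\nmid x$, then $r$ is exceptional.
\end{proposition}
\begin{proof}
By~\eqref{eq:15} we have $3\nmid b$, so $e\neq1$ by Proposition~\ref{prop:e}(i). As $e=1-Tw^2$ and $T$ is totally positive, $e_j<1$ for every~$j$. The product of the $e_j$ is~$1$, so they are not all positive. By Lemma~\ref{lem:monotone} there is $M$ with $1\leq M\leq h$ such that $e_j<0$ exactly for $h-M<j\leq h$. These indices are the numbers $j=(r-k)/2$ with $k$ odd and $0<k<2M$.

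Since $e$ is a unit and $e\equiv1\pmod4$, the extension $K(\sqrt e)/K$ is unramified at all finite places. For any unit $\eta$ of~$K$, the Hilbert symbol $(e,\eta)_v$ is therefore trivial at every finite place~$v$. By Hilbert reciprocity, $\sigma_j\eta$ is negative for an even number of the indices $j>h-M$.

Taking $\eta=-1$ shows that $M$ is even. Next let $1\leq c\leq r-1$, and take the cyclotomic unit $\eta_c=(\zeta^c-\zeta^{-c})/(\zeta-\zeta^{-1})$. For $j=(r-k)/2$, the sign of $\sigma_j\eta_c$ is that of
\[
\sin\frac{2\pi cj}{r}=(-1)^{c+1}\sin\frac{\pi ck}{r},
\]
namely $(-1)^{c+1+\lfloor ck/r\rfloor}$. The product of these $M$ signs is~$1$ and $M$ is even, so $\Sigma(c)$ is even.
\end{proof}

\begin{remark}\label{rem:small}
The last computation shows that, for an exceptional prime, the signs of $-1$ and of all the $\eta_c$ satisfy a common non-trivial relation. The cyclotomic units then do not realize all signatures, so the relative class number of $\Q(\zeta)$ is even~\cite{Dummit}. By the tables in~\cite{Washington}, the only such prime below $113$ is~$29$.

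The prime $29$ is not exceptional. For $M=2,4,6$ take $c=10,5,3$ respectively, which gives $\Sigma(c)=1$. For $M\geq8$ take $c=2$, which gives $\Sigma(c)=M-7$.
\end{remark}

\section{Counting exceptional primes}

Let $r$ be exceptional. Choose $M$ as in~\eqref{eq:exceptional} and put $\theta=2M/r\in(0,1)$. For real $t>0$, let $N(t)$ be the number of odd positive integers below~$t$. If $t\notin\Z$, then $N(t)$ is odd exactly when $t$ lies in $(1,3)$ modulo~$4$. This condition is unchanged by $t\mapsto-t$.

For $1\leq c\leq r-1$, the sum $\Sigma(c)$ counts the pairs $(k,n)$ with $k$ odd, $0<k<2M$ and $1\leq n<ck/r$. Summing first over~$k$, and using that $M$ is even, we find
\begin{equation}\label{eq:swap}
\Sigma(c)=\sum_{1\leq n<\theta c}\bigl(M-N(nr/c)\bigr)\equiv\sum_{1\leq n<\theta c}N(nr/c)\pmod2.
\end{equation}

\begin{lemma}\label{lem:avoid}
With this notation, the following hold.
\begin{enumerate}
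\item If $c$ is an integer with $1<\theta c<2$, then $r$ does not lie in $(c,3c)$ modulo~$4c$.
\item We have $1/\theta<\sqrt r$.
\item Let $\alpha$ be an odd integer with $3<\theta\alpha<5$. If $c$ is a prime with $\alpha<c<r$ and $c\equiv(\alpha+1)/2\pmod\alpha$, then $r\not\equiv\pm\alpha\pmod{4c}$.
\end{enumerate}
\end{lemma}
\begin{proof}
In~(i) we have $1<c<r$, and~\eqref{eq:swap} says that $N(r/c)$ is even.

If~(ii) fails, then $4M^2\leq r$. The interval from $r/(2M-1)$ to $r/(2M-2)$ then has length greater than~$1$, so it contains an integer $c$ in its interior. This integer satisfies $1<\theta c<2$ and $N(r/c)=M-1$, contradicting~(i).

In~(iii), note that $\alpha\geq5$. Suppose that $r\equiv\pm\alpha\pmod{4c}$. Then $nr/c\equiv\pm n\alpha/c\pmod4$. For $1\leq n<\theta c$, the number $n\alpha/c$ is not an integer and is less than~$5$. Also $3c/\alpha<\theta c$. So the odd terms in the last sum of~\eqref{eq:swap} are exactly those with $c/\alpha<n<3c/\alpha$.

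Write $c=\alpha t+(\alpha+1)/2$. The number of these terms is $(3t+1)-t$, which is odd. This contradicts~\eqref{eq:exceptional}.
\end{proof}

\begin{proposition}\label{prop:density}
The exceptional primes have density zero among the primes.
\end{proposition}
\begin{proof}
Fix a small $\kappa>0$. It is enough to count the primes $r$ in one class modulo~$4$.

Consider first the exceptional primes with $\theta\geq\kappa$. The interval $(3/\theta,5/\theta)$ has length greater than~$2$, so it contains an odd integer $\alpha<5/\kappa$. Fix~$\alpha$, and choose the sign so that $r\equiv\pm\alpha\pmod4$.

By Lemma~\ref{lem:avoid}(iii), $r$ avoids one fixed non-zero class modulo each prime $c$ with $\alpha<c<r$ and $c\equiv(\alpha+1)/2\pmod\alpha$. The product of $1-1/(c-1)$ over the primes $c>\alpha$ of this progression diverges to zero. By the prime number theorem for progressions, these primes $r$ have density zero. There are finitely many~$\alpha$, so the exceptional primes with $\theta\geq\kappa$ have density zero.

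Now consider the exceptional primes $r\leq X$ with $\theta<\kappa$. Choose a power $D$ of $4/3$ with $1\leq\theta D<4/3$. By Lemma~\ref{lem:avoid}(ii) we have $1/\kappa<D<\frac43\sqrt X$. Every prime $c\in(D,4D/3]$ satisfies $1<\theta c<2$. Since $r$ is fixed modulo~$4$, Lemma~\ref{lem:avoid}(i) excludes $(c-1)/2$ non-zero classes modulo~$c$.

We use the large sieve~\cite{Montgomery}. It states that a set of integers in $[1,X]$ avoiding $\nu(q)$ classes modulo each prime $q\leq Q$ has at most $(X+Q^2)/J$ elements, where
\[
J=\sum_{\substack{n\leq Q\\ n\text{ squarefree}}}\ \prod_{q\mid n}\frac{\nu(q)}{q-\nu(q)}.
\]
Take $Q=4\sqrt X$ and discard the primes $r\leq Q$. We may then take $\nu(c)=(c+1)/2$ for the primes $c\in(D,4D/3]$, and $\nu(q)=1$ for all other primes $q\leq Q$.

Let $P$ be the product of the primes in $(D,4D/3]$. In $J$ keep only the terms $n=cn'$ with $c$ a prime dividing~$P$, $\gcd(n',P)=1$ and $n'\leq3\sqrt X/D$. The sum of $1/\phi(n')$ over squarefree $n'\leq Y$ prime to $P$ is at least $(\phi(P)/P)\log Y$, and $\phi(P)/P\gg1$. Hence
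\[
J\gg\frac{D}{\log D}\,\log\frac{3\sqrt X}{D}.
\]

Summing over~$D$, separately for $D\leq X^{1/4}$ and $D>X^{1/4}$, we find that the number of these primes is
\[
\ll\kappa\log(1/\kappa)\frac{X}{\log X}+X^{3/4}\log X.
\]
The exceptional primes thus have upper density $O(\kappa\log(1/\kappa))$, and $\kappa$ is arbitrary.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Theorem~\ref{thm:precise} is the combination of Propositions~\ref{prop:congruences}, \ref{prop:first-case} and~\ref{prop:density}.

For Theorem~\ref{thm:main}, take the primes $r\geq11$ with $r\not\equiv1,31,49,79\pmod{120}$ that are either non-exceptional or congruent to $5$ or $23$ modulo~$24$. For these primes neither case of Theorem~\ref{thm:precise} can occur. We have removed $4$ of the $32$ reduced classes modulo~$120$ and a set of density zero, so the density is~$7/8$. The four classes are all $1$ modulo~$3$, so every prime $r\geq11$ with $r\equiv5,23\pmod{24}$ is included.

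For Corollary~\ref{cor:finite}, Theorem~\ref{thm:main} shows that in any non-trivial primitive solution $\ell$ or $m$ has a prime factor $q\leq B_r$. The solution is then a primitive solution of signature $(2q,2,r)$ or $(2,2q,r)$. Since $1/(2q)+1/2+1/r<1$, each of these finitely many signatures contributes finitely many triples, by~\cite{DG}. \qed

\end{document}
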